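\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbG}{{\mathbb{G}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Br}{\operatorname{Br}}
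\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\cox}{\widetilde}

\begin{document}

\title[Forms of toric varieties and separable algebras]
{Forms of toric varieties without torus factors and separable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify toric varieties without torus factors over an arbitrary field,
up to isomorphisms that need not respect a torus action.
The toric forms of a split toric variety correspond bijectively to an
explicit subset of a non-abelian second cohomology set.
This extends an injection of A.~Duncan from projective fans to all fans
whose rays span, and determines its image.
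We then give a necessary and sufficient condition on the fan for these
forms to inject naturally into the isomorphism classes of forms of a
separable algebra, a question that Duncan answered in part.
For surfaces, such an injection exists for all but five of the thirteen
possible symmetry groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $k$ and a split toric variety $X$ over $k$.
A \emph{toric form} of $X$ over an extension $K/k$ is a toric variety
over $K$, for a possibly non-split torus, which becomes isomorphic to $X$
over a larger field.
If the torus action is part of the structure, then toric forms are
classified by Galois descent \cite{ELST14,Hur11}.
We are interested in the underlying varieties, and one variety may be toric
for many non-isomorphic tori.
Write $\calF_X(K)$ for the set of toric forms up to arbitrary isomorphism.
When $X$ is complete, every form of $X$ is toric.

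The model case is $X=\bbP^{n-1}$, whose forms are the Severi--Brauer
varieties. These have two classical descriptions.
They correspond to the elements of $\Br(K)=H^2(K,\bbG_m)$ of index
dividing $n$, and also to the isomorphism classes of central simple
algebras of degree $n$.

A.~Duncan \cite{Dun16} generalized both descriptions.
Let $S$ be the group of multiplicative type dual to $\Cl(X)$, and let $J$
be the finite group by which $\Aut(X)$ acts on $\Cl(X)$.
Assuming that $X$ is projective and that $\Aut(X)$ and $S$ are smooth,
he constructed in \cite[Theorem~7.4]{Dun16} an injection
\begin{equation} \label{eq:introH2}
\calF_X(K) \hookrightarrow H^2(K,S\to J)
\end{equation}
into a non-abelian cohomology set.
The smoothness of $\Aut(X)$ was later shown to be automatic by A.~Liendo
and G.~Lucchini Arteche \cite{LL22}.
Motivated by M.~Blunk's work on del Pezzo surfaces of degree $6$
\cite{Blu10}, Duncan also asked when there is a separable algebra $B$ and
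an injection
\begin{equation} \label{eq:introAlg}
\calF_X(K) \hookrightarrow
\{\text{isomorphism classes of $K$-forms of $B$}\}
\end{equation}
natural in $K$.
His partial answer \cite[Theorem~8.1]{Dun16} applies when $X$ is smooth and
projective and $\Pic(X)$ is an invertible $J$-lattice.
It gives an injection into $H^1(K,\Aut_J(B))$, which classifies algebras
together with a labelling of their simple factors up to the action of $J$.
M.~Ballard, Duncan, A.~Lamarche and P.~McFaddin \cite{BDLM24} determined
which torsors of a connected reductive group cannot be told from the
trivial one by separable algebras. Their result shows, in essence, that
invertibility is necessary.
For retract rational tori, Duncan and P.~Singh \cite{DS25} described the
torsors in terms of Brauer groups by means of Mackey functors.
These results concern connected groups, and they do not decide when the
labelling can be forgotten.

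Our first result, Theorem~\ref{thm:H2}, extends \eqref{eq:introH2} to every
$X$ without torus factors, in every characteristic, and makes it a
bijection.
The variety may be affine, singular, or not quasi-projective, and
$\Aut(X)$ may be infinite-dimensional.
We sort the rays of the fan into \emph{types} $\lambda$, with
multiplicities $n_\lambda$, and take for $J$ a group of permutations of the
types. For complete $X$ this is the group above.
An element of $H^2(K,S\to J)$ determines a Brauer class $\alpha_\lambda$
over a finite extension of $K$ for each $\lambda$, and we prove that
\begin{equation} \label{eq:introBij}
\calF_X(K) \simeq
\{\, \alpha\in H^2(K,S\to J) :
\operatorname{ind}(\alpha_\lambda) \text{ divides } n_\lambda
\text{ for all } \lambda \,\} .
\end{equation}
(If $X$ is not quasi-projective, surjectivity requires that forms be
allowed to be algebraic spaces.)
Neither remaining restriction can be dropped.
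The invariant fails to separate forms whenever $X$ has a torus factor
(Remark~\ref{rem:torusFactors}).
Non-toric forms must be excluded because a smooth quasi-projective toric
surface can have uncountably many real forms, as A.~Bot and A.~Dubouloz
showed \cite{BD22}.

Our second result, Theorem~\ref{thm:criterion}, answers Duncan's question
for the same class of varieties.
An injection \eqref{eq:introAlg} exists if and only if three conditions on
the fan hold.
The first says that $\Cl(X)$ is the quotient of a permutation $J$-lattice
by an invertible one. On its own, it is equivalent to the existence of an
injection into labelled algebras.
The second concerns conjugacy of subgroups of $J$, and the third concerns
the action of $J$ on certain finite subquotients of $\Cl(X)$.
The necessity holds for arbitrary natural transformations, however they
are constructed.
Toric surfaces always satisfy the first condition, but five symmetry groups
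violate one of the others (Theorem~\ref{thm:surfaces}).
For example, no injection \eqref{eq:introAlg} exists for the blow-up of
$\bbP^1\times\bbP^1$ at its four torus-fixed points.

Section~\ref{sec:prelims} collects notation and known results.
In Section~\ref{sec:split} we define $J$, along with a linear algebraic
group that stands in for $\Aut(X)$.
We prove \eqref{eq:introBij} in Section~\ref{sec:H2}.
Section~\ref{sec:natural} describes natural maps from $\calF_X$ to
separable algebras, Section~\ref{sec:criterion} proves the criterion, and
Section~\ref{sec:surfaces} applies it to surfaces.

\section{Preliminaries}
\label{sec:prelims}

For a field $K$ we write $K_s$ for a separable closure, $\Gamma_K$ for the
absolute Galois group, and $\overline{Y}=Y_{K_s}$.
Varieties are separated and geometrically integral.
Functors are defined on the category of field extensions of $k$.
The twist of an object $Y$ by a cocycle $a$ is ${}_aY$.
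We write $J_\omega$ for the stabilizer of a point $\omega$ of a $J$-set.

\subsection{Toric forms}

Let $X$ be the split toric variety over $k$ attached to a fan $\Sigma$,
with torus $T$ and character lattice $M$.
Except in Remark~\ref{rem:torusFactors}, we assume that $X$ has
\emph{no torus factors}. This means that the rays of $\Sigma$ span the
ambient vector space or, equivalently, that the units on $\overline{X}$ are
constant.

\begin{defn}
A \emph{$K$-form} of $X$ is an algebraic space $Y$ over $K$ such that
$\overline{Y}$ is a variety and $Y_L\simeq X_L$ for some field extension
$L/K$.
It is \emph{toric} if some $K$-torus acts on $Y$ so that a dense open
subset is a torsor.
The set of isomorphism classes of toric $K$-forms is $\calF_X(K)$.
Isomorphisms are not required to respect any torus action.
\end{defn}

Algebraic spaces are allowed only so that Galois descent is effective; see
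\cite{Hur11} for its failure among schemes.
If $X$ is quasi-projective, then so are all its forms.
If $X$ is complete, then the group scheme $\Aut(X)$ is a smooth linear
algebraic group with maximal torus $T$ by \cite[Theorem~2]{LL22}.
Then $\Aut(Y)$ is smooth and linear for every form $Y$, and any of its
maximal tori makes $Y$ toric.

\subsection{Cohomology}

We use fppf cohomology, which is Galois cohomology for smooth groups.
A central extension $1\to D\to\cox{E}\to E\to 1$ has a connecting map
$\partial\colon H^1(K,E)\to H^2(K,D)$, which vanishes exactly on the
torsors that lift to $\cox{E}$. Twisting by a torsor $g$ translates
$\partial$ by $\partial(g)$. The same holds over any base scheme
\cite[IV.4]{Gir71}.
If $D$ is of multiplicative type, smooth or not, with character module
$\widehat{D}$, then there are isomorphisms
\begin{equation} \label{eq:ext}
H^i(K,D)\simeq\Ext^i_{\Gamma_K}(\widehat{D},K_s^\times)
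\end{equation}
compatible with long exact sequences \cite[\S1.4]{CS87}.

Let $J$ be a finite group, $C$ a finitely generated $J$-module, and $S$ the
split group of multiplicative type dual to $C$.
The action of $J$ need not be faithful.
Following \cite[Definition~7.1]{Dun16}, let $H^2(K,S\to J)$ be the set of
$J$-orbits $[c,\alpha]$ of pairs $(c,\alpha)$, where
$c\colon\Gamma_K\to J$ is a continuous homomorphism and
$\alpha\in H^2(K,{}_cS)$.
The classes $[c,0]$ are called \emph{neutral}.

Given a pair $(c,\alpha)$, put $H=c(\Gamma_K)$.
For a subgroup $U\le H$, let $K_U$ be the fixed field of $c^{-1}(U)$.
Elements of $C^U$ are characters of ${}_cS$ defined over $K_U$, so we have
homomorphisms
\[
\alpha_U\colon C^U\to\Br(K_U),\qquad y\mapsto y_*(\alpha_{K_U}).
\]
For $U'\le U$ and $h\in H$, these carry the inclusion $C^U\to C^{U'}$, the
trace $C^{U'}\to C^U$ and the map $h\colon C^U\to C^{hUh^{-1}}$ to
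restriction, corestriction and conjugation of Brauer classes.
We call these three kinds of maps the \emph{Mackey operations} of $H$.
If $z\in J$ centralizes $H$, then $z^{-1}(c,\alpha)=(c,\alpha')$ with
$\alpha'_U=\alpha_U\circ z$.

For a finite $J$-set $\Omega$, put $P_\Omega=\bbG_m^\Omega$.
An equivariant map $m\colon\Omega\to C$ gives a homomorphism
$S\to P_\Omega$. The resulting class
\[
m_*\alpha\in H^2(K,{}_cP_\Omega)
=\prod_{\omega\in H\backslash\Omega}\Br(K_{H_\omega})
\]
has components $\alpha_{H_\omega}(m(\omega))$.

\subsection{The elementary obstruction}

Suppose $Y$ is defined over $K$ and $\overline{Y}$ is a normal variety with
constant units.
Following \cite{CS87}, let
$e(Y)\in\Ext^2_{\Gamma_K}(\Cl(\overline{Y}),K_s^\times)$ be the class of
\begin{equation} \label{eq:elementary}
1\to K_s^\times\to K_s(Y)^\times\to\Div(\overline{Y})
\to\Cl(\overline{Y})\to 0 .
\end{equation}
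The following lemma is standard.

\begin{lem} \label{lem:kernel}
The kernel of $\Br(K)\to\Br(K(Y))$ consists of the Yoneda products
$y_*e(Y)$ with $y\in\Cl(\overline{Y})^{\Gamma_K}$.
\end{lem}

\begin{proof}
By Hilbert 90, $H^2(\Gamma_K,K_s(Y)^\times)$ embeds in $\Br(K(Y))$.
So the kernel is the image of $H^1(\Gamma_K,K_s(Y)^\times/K_s^\times)$.
This group is a quotient of $\Cl(\overline{Y})^{\Gamma_K}$, because
$\Div(\overline{Y})$ is a permutation module.
The composite of the two connecting maps is the product with $\pm e(Y)$.
\end{proof}

\subsection{Separable algebras}

For a separable $k$-algebra $B$ and a subgroup $I$ of the component group
of $\Aut(B)$, let $\Aut_I(B)$ be the preimage of $I$.
Suppose $B=\prod_{\omega\in\Omega}M_{d_\omega}(k)$ is split.
Then the component group consists of the permutations of $\Omega$
preserving the degrees $d_\omega$, and
$\Aut_I(B)=\prod_\omega\PGL_{d_\omega}\rtimes I$.
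A central simple algebra is determined by its degree and Brauer class, so
we may regard
\[
H^1(K,\Aut_I(B))\subset H^2(K,P_\Omega\to I).
\]
If $K'/K$ is purely transcendental, then $\Gamma_{K'}\to\Gamma_K$ is
surjective and $\Br(L)\to\Br(LK')$ is injective for each finite separable
$L/K$. Hence restriction gives an injection
\begin{equation} \label{eq:transc}
H^2(K,P_\Omega\to I)\hookrightarrow H^2(K',P_\Omega\to I).
\end{equation}

\subsection{Lattices and generic torsors}
\label{ssec:lattices}

A $J$-lattice $Q$ is \emph{invertible} if it is a direct summand of a
permutation lattice. It is \emph{coflasque} if $H^1(U,Q)=0$ for all
$U\le J$; equivalently, $\Ext^1_J(\bbZ^\Omega,Q)=0$ for all finite
$J$-sets $\Omega$.
Every finitely generated $J$-module $C$ has a \emph{coflasque resolution}
\begin{equation} \label{eq:coflasque}
0\to Q\to\bbZ^\Omega\to C\to 0
\end{equation}
with $Q$ coflasque: one chooses $\Omega$ so that
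$(\bbZ^\Omega)^U\to C^U$ is surjective for all $U$ (see \cite{CS77}).
By a theorem of Colliot-Th\'el\`ene (see \cite{Hur16}), a torus has trivial
$H^1$ over every field extension if and only if its character lattice is
invertible.

Every smooth linear algebraic group $\calG$ has a representation with an
invariant open subset $\calV$, whose complement has codimension at least
$2$, such that $\calV\to\calV/\calG$ is a torsor over a smooth variety
\cite[Remark~1.4]{Tot99}.
Its generic fibre is called a \emph{generic torsor}.

\section{Types of Rays and Isomorphisms of Split Toric Varieties}
\label{sec:split}

In this section $C=\Cl(X)$ and $S$ is the dual group.
We attach a finite group $J$ to the fan, and show that every automorphism of
$X$ has an image in $J$.

\subsection{Cox rings}

We use the quotient construction of \cite{Cox95}, which is valid over any
field. Let $\Sigma(1)$ be the set of rays, and $v_\rho$ the primitive
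generator of $\rho$. There is an exact sequence
\begin{equation} \label{eq:divisorSeq}
0\to M\to\bbZ^{\Sigma(1)}\xrightarrow{\deg} C\to 0 ,
\end{equation}
with dual $1\to S\to\cox{T}\to T\to 1$.
The ring $\Cox(X)=k[x_\rho:\rho\in\Sigma(1)]$ is graded by $C$, and its
graded pieces are the spaces of sections of the corresponding divisors.
Put $V=\Spec\Cox(X)$.

A \emph{primitive collection} is a minimal set of rays not contained in any
cone of $\Sigma$. Let $\Pi$ be the set of primitive collections.
For $\pi\in\Pi$, let $Z_\pi\subset V$ be the subspace where $x_\rho=0$ for
all $\rho\in\pi$.
These are the irreducible components of $Z=\bigcup_\pi Z_\pi$, and there is
an affine morphism $q\colon V\setminus Z\to X$ which is a good quotient by
$S$.

\begin{defn} \label{def:J}
The \emph{type} of a ray $\rho$ is the pair
$(\deg\rho,\{\pi\in\Pi:\rho\in\pi\})$.
Let $\Lambda$ be the set of types that occur.
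For $\lambda\in\Lambda$, let $\deg\lambda$ be its first entry and
$n_\lambda$ the number of rays of type $\lambda$.
Let $J$ be the subgroup of $\Aut(C)\times\Sym(\Pi)$ preserving $\Lambda$
and the multiplicities $n_\lambda$.
\end{defn}

The degrees generate $C$, and each $\pi$ is determined by the types of its
rays. So $J$ acts faithfully on $\Lambda$ and is finite.

Let $X'$ be a second split toric variety without torus factors, with data
marked by primes.
Suppose a bijection $\Sigma(1)\to\Sigma'(1)$ induces an isomorphism
$C\to C'$ and carries $\Pi$ onto $\Pi'$.
Then it comes from an isomorphism of fans.
Indeed, by \eqref{eq:divisorSeq} it gives an isomorphism of lattices
matching the vectors $v_\rho$. It also matches the maximal cones, whose
sets of rays are the maximal sets containing no primitive collection.

Fix an ordering of the rays of each type, and let $J$ act on $\Sigma(1)$
preserving these orderings. By the previous paragraph, the automorphism
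group of the fan is
\[
W=\Big(\prod_{\lambda\in\Lambda}S_{n_\lambda}\Big)\rtimes J .
\]
Let $V_\lambda\subset V$ be spanned by the coordinate axes of type
$\lambda$, and put
\[
A=\prod_{\lambda\in\Lambda}\End(V_\lambda),\qquad
\cox{G}=\GL_1(A)\rtimes J,\qquad G=\cox{G}/S .
\]
Here $S$ acts on $V_\lambda$ by the character $\deg\lambda$, so it is
central in $\GL_1(A)$.
Each $Z_\pi$ is a sum of spaces $V_\lambda$.
Thus $\cox{G}$ preserves $Z$, and $G$ acts on $X$.
The group $G=G^\circ\rtimes J$ is smooth, $T$ is a maximal torus of $G$,
and its normalizer is $T\rtimes W$.

\subsection{Isomorphisms}

F.~Berchtold \cite{Ber03} used lifts to Cox rings to show that isomorphic
toric varieties have isomorphic fans.
We need the following more precise statement, in all characteristics.

\begin{prop} \label{prop:rigid}
Let $L/k$ be a field extension.
Every isomorphism of varieties $f\colon X_L\to X'_L$ induces an isomorphism
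$C\to C'$ and a bijection $\Pi\to\Pi'$, compatibly with composition and with
embeddings of $L$.
Together they carry $\Lambda$ onto $\Lambda'$ and preserve multiplicities.

In particular, $\Sigma\simeq\Sigma'$, and there is a homomorphism
$p\colon\Aut(X_L)\to J$ which restricts to the projection on $G(L)$.
\end{prop}

\begin{proof}
We may assume that $L$ is algebraically closed, and we drop it from the
subscripts.
Let $\calH$ be the group of quotients of non-zero homogeneous elements of
$\Cox(X)$.
Its elements can be written $x^D\varphi$ with $D\in\bbZ^{\Sigma(1)}$ and
$\varphi\in L(X)^\times$.
Setting $\dv(x^D\varphi)=D+\dv(\varphi)$ gives an exact sequence
\[
1\to L^\times\to\calH\xrightarrow{\dv}\Div(X)\to 0 ,
\]
and $h\in\calH$ is a polynomial exactly when $\dv(h)$ is effective.
Let $V^{(1)}\subset V\setminus Z$ be the locus where at most one coordinate
vanishes.
For any given ray $\rho$ we may take $D$ not to involve $\rho$, since
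$v_\rho$ is primitive.
Hence on $V^{(1)}$ the divisor $q^*\dv(h)$ is the ordinary divisor of $h$.

Call an isomorphism $u\colon\calH'\to\calH$ a \emph{lift} of $f$ if it
extends $f^*\colon L(X')^\times\to L(X)^\times$ and satisfies
$\dv\circ u=f^*\circ\dv$.
Groups of divisors are free, so there is an isomorphism $u_0$ which has the
second property and is the identity on $L^\times$.
The homomorphism $f^*/u_0\colon L(X')^\times\to L^\times$ extends to
$\calH'$ because $L^\times$ is divisible.
Multiplying $u_0$ by such an extension gives a lift $u$.
Any two lifts differ by a homomorphism $C'\to L^\times$, that is, by a
point of $S'$.

For $h_1,h_2$ of the same degree with $h_1+h_2\ne0$, we have
\[
u(h_1+h_2)=u(h_1)\,f^*(1+h_2/h_1)=u(h_1)+u(h_2).
\]
So $u$ defines an isomorphism of graded rings $\Cox(X')\to\Cox(X)$, and
hence an isomorphism $\cox{f}\colon V\to V'$.

We claim that $\cox{f}(Z)=Z'$.
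For a homogeneous polynomial $h\ne0$, let $X_h$ be the complement of the
support of $\dv(h)$, and let $V_h=\{h\ne0\}$.
It is enough to show that $V\setminus Z$ is the union of those $V_h$ for
which $X_h$ is affine.
For a cone $\sigma$ and $h=\prod_{\rho\not\subset\sigma}x_\rho$, the set
$X_h$ is the affine chart of $\sigma$, and these $V_h$ cover
$V\setminus Z$.
Conversely, suppose $X_h$ is affine.
Then $q^{-1}(X_h)$ and $V_h$ are affine open subsets of $V$, so their
complements are of pure codimension one.
They agree on $V^{(1)}$, whose complement has codimension at least two.
Thus $V_h=q^{-1}(X_h)\subset V\setminus Z$, proving the claim.

It follows that $\cox{f}$ induces a bijection $f_*\colon\Pi\to\Pi'$.
This is independent of the lift, as $S'$ preserves each $Z'_{\pi'}$.
Lifts can be composed and transported along field embeddings, which gives
the stated compatibilities.
An element of $\cox{G}(L)$ defines a lift of its image in $G(L)$, which
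gives the last assertion of the proposition.

It remains to compare types.
For $y\in C$, let $V(y)$ be spanned by the axes of degree $y$.
Let $\ell\colon V\to V'$ be the differential of $\cox{f}$ at the origin.
The linear part of a homogeneous polynomial involves only variables of the
same degree, so $\ell(V(y))=V'(f_*y)$.
Since $\cox{f}$ maps the linear subspace $Z_\pi$ onto the linear subspace
$Z'_{f_*\pi}$, so does $\ell$.
Therefore $f_*$ preserves the numbers
\[
\dim\Big(V(y)\cap\bigcap_{\pi\in\Xi}Z_\pi\Big),
\qquad y\in C,\quad \Xi\subset\Pi .
\]
Such a number counts the rays of degree $y$ lying in no member of $\Xi$.
By inclusion-exclusion, these numbers determine how many rays have each
type.
\end{proof}

\begin{remark}[Convex support] \label{rem:convex}
If $\Sigma$ has convex support, for instance if $X$ is complete or affine,
then the type of a ray is determined by its degree.
Thus $J$ is the image of $\Aut(X)$ in $\Aut(C)$, as in \cite{Dun16}.

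To see this, suppose $\deg\rho=\deg\rho'$ and that $\pi\in\Pi$ contains
$\rho$ but not $\rho'$.
Some $\mu\in M$ takes the values $1$ and $-1$ on $v_\rho$ and $v_{\rho'}$,
and vanishes on the other rays.
Put $v=\sum_{\tau\in\pi\setminus\{\rho\}}v_\tau$.
Some cone $\sigma$ contains $v+\epsilon v_\rho$ for arbitrarily small
$\epsilon>0$. It contains $\rho$, because $\mu$ is positive on these
vectors.
It also contains $v$, and hence all rays of $\pi\setminus\{\rho\}$, because
these lie in a common cone that meets $\sigma$ in a face.
This contradicts $\pi\in\Pi$.
\end{remark}

\section{Classification by Non-abelian $H^2$}
\label{sec:H2}

From now on $C$, $S$, $J$, $\Lambda$ and $G$ are as in
Section~\ref{sec:split}.

Let $Y$ be a toric $K$-form of $X$.
Then $\overline{Y}$ is a split toric variety, and its fan is isomorphic to
$\Sigma$ by Proposition~\ref{prop:rigid}.
Choose any isomorphism $f\colon X_{K_s}\to\overline{Y}$ and put
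$c(\sigma)=p(f^{-1}\circ{}^\sigma\! f)$ for $\sigma\in\Gamma_K$.
Since $p$ is Galois invariant, $c\colon\Gamma_K\to J$ is a continuous
homomorphism.
The map $f$ identifies ${}_cC$ with $\Cl(\overline{Y})$, so by
\eqref{eq:ext} we may view $e(Y)$ in $H^2(K,{}_cS)$.
Changing $f$ by an automorphism $g$ changes the pair $(c,e(Y))$ by the
action of $p(g)^{\pm1}$. Hence
\[
\delta(Y)=[c,e(Y)]\in H^2(K,S\to J)
\]
depends only on the isomorphism class of $Y$.

\begin{defn}
A pair $(c,\alpha)$ with $H=c(\Gamma_K)$ is \emph{admissible} if, for every
$\lambda\in\Lambda$, the index of the Brauer class
$\alpha_\lambda:=\alpha_{H_\lambda}(\deg\lambda)$ divides $n_\lambda$.
This depends only on the class $[c,\alpha]$.
\end{defn}

\begin{thm} \label{thm:H2}
Let $X$ be a split toric variety without torus factors over a field $k$.
For every extension $K/k$, twisting and $\delta$ give bijections
\[
H^1(K,G)\xrightarrow{\ \sim\ }\calF_X(K)\xrightarrow{\ \sim\ }
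\{\text{admissible classes in }H^2(K,S\to J)\},
\]
natural in $K$.
\end{thm}

We prove this by comparing $\delta$ with a connecting map.
Write a cocycle in $G$ as $a=gc$, where $c\colon\Gamma_K\to J$ is a
homomorphism and $g$ is a cocycle in ${}_cG^\circ$.
Let $\partial_c$ be the connecting map of the central extension
\[
1\to{}_cS\to\GL_1({}_cA)\to{}_cG^\circ\to 1 .
\]
Then $\partial(a)=[c,\partial_c(g)]$ defines a natural map
$\partial\colon H^1(K,G)\to H^2(K,S\to J)$.
The first lemma below is Duncan's argument.
The second is close to a result of A.~Skorobogatov
\cite[Proposition~1.3]{Sko09}.

\begin{lem} \label{lem:inj}
The map $\partial$ is injective.
\end{lem}

\begin{proof}
Suppose $\partial(gc)=\partial(g'c')$.
After conjugating by an element of $J$, we have $c=c'$ and
$\partial_c(g)=\partial_c(g')$.
Twisting by $g$ turns $g'$ into a class in $H^1(K,{}_{gc}G^\circ)$ with
trivial image in $H^2(K,{}_cS)$.
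This class lifts to $H^1(K,\GL_1({}_{gc}A))$, which is trivial by
Hilbert 90. So $g$ and $g'$ are cohomologous.
\end{proof}

\begin{lem} \label{lem:compare}
Let $a=tw$ be a cocycle in $T\rtimes W$, where $w\colon\Gamma_K\to W$ is a
homomorphism lying over $c\colon\Gamma_K\to J$ and $t$ is a cocycle in
${}_wT$.
Let $\alpha$ be the image of $t$ under the connecting map of
\begin{equation} \label{eq:twistedTori}
1\to{}_cS\to{}_w\cox{T}\to{}_wT\to 1 .
\end{equation}
Then $\partial(a)=[c,\alpha]=\delta({}_aX)$.
\end{lem}

\begin{proof}
Write $w=w^\circ c$. The cocycle $w^\circ$ lifts to a cocycle of permutation
matrices in $\GL_1({}_cA)$.
So twisting by $w^\circ$ does not change $\partial_c$, and the first
equality follows from the functoriality of connecting maps.

The open orbit $Y^\circ$ of $Y={}_aX$ is the ${}_wT$-torsor defined by $t$.
Under \eqref{eq:ext}, its class is that of the extension
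\[
1\to K_s^\times\to K_s[Y^\circ]^\times\to{}_wM\to 0 .
\]
Thus $\alpha$ is represented by the splice of this extension with
\eqref{eq:divisorSeq}, namely
\[
1\to K_s^\times\to K_s[Y^\circ]^\times\to{}_w\bbZ^{\Sigma(1)}
\to{}_cC\to 0 .
\]
This sequence maps to \eqref{eq:elementary} with the identity at both ends,
so $\alpha=e(Y)$.
(The identifications involve a universal sign, which we absorb into
\eqref{eq:ext} in degree $2$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H2}]
For a cocycle $a$ in $G$, the group ${}_aG^\circ$ has a maximal torus
defined over $K$, and this torus is conjugate to $T$ under $G^\circ(K_s)$.
Hence $a$ is cohomologous to a cocycle in $T\rtimes W$.
In particular ${}_aX$ is toric, and $\delta({}_aX)=\partial(a)$ by
Lemma~\ref{lem:compare}.

Conversely, let $Y$ be a toric form.
As the fans are isomorphic, we may choose
$f\colon X_{K_s}\to\overline{Y}$ to match the torus actions.
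The cocycle $f^{-1}\circ{}^\sigma\! f$ then normalizes $T$, so it lies in
$T\rtimes W$.
Thus $H^1(K,G)\to\calF_X(K)$ is surjective.
Its composite with $\delta$ is the natural injection $\partial$.
So it is bijective, and $\delta$ is injective and natural.

By Lemma~\ref{lem:compare} and the long exact sequence of
\eqref{eq:twistedTori}, a class $[c,\alpha]$ is in the image if and only if
$\alpha$ dies in $H^2(K,{}_w\cox{T})$ for some lift $w$ of $c$.
To give $w$ is to give a $\Gamma_K$-action on $\Sigma(1)$ lying over the
action on $\Lambda$.
Up to isomorphism, this amounts to an \'etale algebra $E_\lambda$ of degree
$n_\lambda$ over $K_{H_\lambda}$ for one $\lambda$ in each $H$-orbit.
We then have $H^2(K,{}_w\cox{T})=\prod\Br(E_\lambda)$, and the image of
$\alpha$ has components $(\alpha_\lambda)_{E_\lambda}$.
Finally, a Brauer class is split by some \'etale algebra of degree $n$ if
and only if its index divides $n$.
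\end{proof}

For trivial $J$, the description of $H^1(K,G)$ is essentially that of
A.~Nguyen's appendix to \cite{CR15}.
For projective $X$ with $S$ smooth, $\delta$ is the injection of
\cite[Theorem~7.4]{Dun16}.

\begin{example}[Veronese cones]
Let $X=\bbA^n/\mu_d$, with $n\ge2$ and $\mu_d$ acting by scalars.
Here $S=\mu_d$, there is one type, and $J$ is trivial.
So toric forms correspond to central simple algebras of degree $n$ and
period dividing $d$, even if the characteristic divides $d$.
\end{example}

\begin{example}
Let $X$ be $\bbP^2$ with the three coordinate points removed.
The three rays have the same degree but different types, and $J=S_3$ acts
trivially on $C=\bbZ$.
Toric forms correspond to pairs consisting of a cubic \'etale algebra $E$
and an element of $\Br(K)$ split by $E$.
So in general it is not enough to let $J$ act on the class group alone.
\end{example}

\begin{remark}[Torus factors] \label{rem:torusFactors}
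Let $X=X_1\times\bbG_m^r$, where $r\ge1$ and $X_1$ has no torus factors.
For a non-split $K$-torus $T'$ of dimension $r$, the form $X_1\times T'$
has a rational point in its open orbit, and $\Gamma_K$ fixes all its rays.
So invariants of the above kind do not separate it from $X_K$, although the
two have different Galois modules of units.

Recording the units does not repair this.
Over $\bbR$, let $L_1,L_2$ be the line bundles on $S^1\times S^1$ obtained
from the $\bbG_m$-torsor $\operatorname{R}_{\bbC/\bbR}\bbG_m\to S^1$ by the
two projections.
The total spaces of $L_1\oplus L_2\oplus(L_1\otimes L_2)$ and of the
trivial bundle of rank $3$ are toric forms of $\bbG_m^2\times\bbA^3$.
For both, the complex $\bbC(Y)^\times\to\Div(\overline{Y})$ is
quasi-isomorphic to that of the base.
The second has parallelizable real locus.
The real locus of the first has total Stiefel--Whitney class
$(1+a)(1+b)(1+a+b)=1+ab\ne1$, where $a,b$ is the standard basis of
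$H^1(S^1\times S^1,\bbZ/2)$.
\end{remark}

\section{Natural Maps to Separable Algebras}
\label{sec:natural}

In the rest of the paper we identify $\calF_X(K)$ with $H^1(K,G)$ and with
the set of admissible classes.
We first construct natural maps from $\calF_X$ to separable algebras, by a
variant of the constructions in \cite{Dun16,BDLM24}.
We then show that every natural map has the same shape, apart from a
contribution of the neutral forms.

\begin{prop} \label{prop:construct}
Let $\Omega$ be a finite $J$-set and $m\colon\Omega\to C$ an equivariant
map. There is a split algebra $B=\prod_{\omega\in\Omega}M_{d_\omega}(k)$
with a $G$-action such that:
\begin{enumerate}
\item $d_\omega=d_{\omega'}$ if and only if $\omega$ and $\omega'$ are in
the same $J$-orbit;
\item the twist of $B$ by $[c,\alpha]$ has center given by the
$\Gamma_K$-set ${}_c\Omega$, and has Brauer class $m_*\alpha$.
\end{enumerate}
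\end{prop}

\begin{proof}
Choose a point $\omega_0$ in an orbit.
The degrees generate $C$, so some tensor product $E$ of the $V_\lambda$ and
their duals is a representation of $\GL_1(A)$ on which $S$ acts by
$m(\omega_0)$. The induced representation of $\cox{G}$ is
\[
\bigoplus_{j\in J}jE=\bigoplus_{\omega\in J\omega_0}E_\omega,
\qquad\text{where } E_\omega=\bigoplus_{j\omega_0=\omega}jE ,
\]
and $S$ acts on $E_\omega$ by $m(\omega)$.
Do this for each orbit, replacing $E$ by a sum of copies of itself to
ensure (1).
Then $G$ acts on $B=\prod_\omega\End(E_\omega)$, and (2) follows from the
functoriality of connecting maps.
\end{proof}

For connected groups, natural maps to Brauer groups were determined by
S.~Blinstein and A.~Merkurjev \cite[Theorem~2.4]{BM13}.
The next result plays that role for the disconnected group $G$.

\begin{thm} \label{thm:natural}
Let $k$ be algebraically closed, let
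$B=\prod_{\omega\in\Omega}M_{d_\omega}(k)$, and let
$\Phi\colon\calF_X\to H^1(-,\Aut_I(B))$ be any natural transformation.
There are a homomorphism $\varphi\colon J\to I$ and a map
$m\colon\Omega\to C$, equivariant via $\varphi$, such that
\[
\Phi[c,\alpha]=[\varphi c,m_*\alpha]
\]
for every $K/k$ and every $[c,\alpha]\in\calF_X(K)$ for which $\Phi[c,0]$
is neutral.
\end{thm}

\begin{proof}
Take a generic $G$-torsor $E_0$ over $K_0=k(\calV/G)$.
Let $[c_0,\alpha_0]$ be its class and $Y_0$ the corresponding form.
The scheme $E_0$ is integral with function field $k(\calV)$.
So $c_0$ is surjective, and $E_0/G^\circ$ is the spectrum of the fixed field
of $\ker c_0$.
As $E_0$ is geometrically integral over this field, the image of
$\Gamma_{k(\calV)}$ in $\Gamma_{K_0}$ is $\ker c_0$.

Write $\Phi[c_0,\alpha_0]=[b,\beta]$ and $\Phi[c_0,0]=[b',\beta']$.
Over $k(\calV)$ the torsor $E_0$ is trivial, hence comes from $k$, and so
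its image under $\Phi$ is trivial.
Thus $b$ kills $\ker c_0$, and $b=\varphi c_0$ for a homomorphism
$\varphi\colon J\to I$.

Over $K_0(Y_0)$ the open orbit of $Y_0$ has a point, so $\alpha_0$ vanishes
there by Lemma~\ref{lem:compare}.
Hence $[b,\beta]$ and $[b',\beta']$ become equal over $K_0(Y_0)$.
The map $\Gamma_{K_0(Y_0)}\to\Gamma_{K_0}$ is surjective.
After moving $(b',\beta')$ by an element of $I$, we may therefore assume
that $b'=b$ and that $\beta-\beta'$ dies over $K_0(Y_0)$.
By Lemma~\ref{lem:kernel}, the component of $\beta-\beta'$ at an orbit
representative $\omega$ equals $(\alpha_0)_{J_\omega}(m(\omega))$ for some
$m(\omega)\in C^{J_\omega}$.
Extending $m$ equivariantly, we obtain
\[
\Phi[c_0,0]=[\varphi c_0,\beta'],\qquad
\Phi[c_0,\alpha_0]=[\varphi c_0,\beta'+m_*\alpha_0].
\]

Now let $E$ be a $G$-torsor over $K$ with class $[c,\alpha]$.
The twist $(E\times\calV)/G$ is open in a $K$-vector space by Hilbert 90,
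so its function field $K'$ is purely transcendental over $K$.
The projection to $\calV/G$ embeds $K_0$ in $K'$, and
$E_{K'}\simeq(E_0)_{K'}$.
So over $K'$ we have $[c,\alpha]=[c_0,\alpha_0]$, and consequently
$[c,0]=[c_0,0]$.
If $\Phi[c,0]$ is neutral, then $\beta'$ dies over $K'$, and
\[
\Phi[c,\alpha]_{K'}=[\varphi c_0,m_*\alpha_0]_{K'}
=[\varphi c,m_*\alpha]_{K'} .
\]
The injection \eqref{eq:transc} gives the same equality over $K$.
\end{proof}

\begin{remark} \label{rem:Tsen}
The neutrality hypothesis is easy to arrange.
Let $k$ be algebraically closed and $H\le J$.
The field $k(t)$ is Hilbertian, so it has Galois extensions with group
$S_n$ for all $n$.
Hence some finite extension $F$ of $k(t)$ admits a surjection
$\Gamma_F\to H$.
By Tsen's theorem, every class in $H^2(F,P_\Omega\to I)$ is neutral.
So Theorem~\ref{thm:natural} applies to $[c,\alpha]$ whenever $K\supset F$
and $c$ is defined over $F$.
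\end{remark}

\section{When Separable Algebras Distinguish Forms}
\label{sec:criterion}

Let $\nu\colon\bbZ^\Lambda\to C$ send $\lambda$ to $n_\lambda\deg\lambda$.
This is the restriction to $S$ of the characters of $\GL_1(A)$, for which
the determinants form a basis. For $U\le J$ put
\[
\calC(U)=C^U/\nu\big((\bbZ^\Lambda)^U\big).
\]
These groups are finite, because $\nu$ is surjective after tensoring with
$\mathbb{Q}$.
They inherit the Mackey operations of $J$; in particular, the normalizer
$N_J(U)$ acts on $\calC(U)$.
If every $n_\lambda$ equals $1$, then $\calC(U)=H^1(U,M)$ by
\eqref{eq:divisorSeq}, which is the Mackey functor used in \cite{DS25}.

\begin{defn} \label{def:relation}
Let $H\le J$. An \emph{$H$-relation} $\calR$ is a family of subgroups
$\calR(U)\subset\calC(U)\times\calC(U)$, for $U\le H$, stable under the
Mackey operations of $H$.
It is \emph{balanced} if each $\calR(U)$ contains the graph of a
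permutation of the set $\calC(U)$ that preserves every $N_J(U)$-orbit.
It \emph{contains} an element $z\in J$ if $z$ centralizes $H$ and
$(y,zy)\in\calR(U)$ for all $U\le H$ and $y\in\calC(U)$.
\end{defn}

Consider the following conditions, which depend only on the fan.
\begin{enumerate}
\item[(C1)] There is an exact sequence of $J$-modules
$0\to Q\to\bbZ^\Omega\to C\to0$, with $\Omega$ a finite $J$-set and $Q$
invertible.
\item[(C2)] If $H\le J$ and $\psi\colon H\to J$ is a homomorphism with
$\psi(U)$ conjugate to $U$ in $J$ for all $U\le H$, then $\psi$ is
conjugation by an element of $J$.
\item[(C3)] For every $H\le J$, every balanced $H$-relation contains an
element of $J$.
\end{enumerate}

\begin{thm} \label{thm:criterion}
Let $X$ be a split toric variety without torus factors over a field $k$.
\begin{enumerate}
\item[(a)] There is an injective natural transformation
$\calF_X\to H^1(-,\Aut_I(B))$, for some separable $k$-algebra $B$ and some
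$I$, if and only if \textup{(C1)} holds.
\item[(b)] There is an injective natural transformation
$\calF_X\to H^1(-,\Aut(B))$, for some separable $k$-algebra $B$, if and
only if \textup{(C1)}, \textup{(C2)} and \textup{(C3)} hold.
\end{enumerate}
When they exist, both can be obtained by twisting one split algebra $B_X$
with a $G$-action, with $I=J$ in \textup{(a)}.
\end{thm}

\begin{remark}
If $X$ is smooth and projective, then $C=\Pic(X)$ is flasque
\cite[Proposition~8.7]{Dun16}.
Extensions of flasque lattices by invertible ones split \cite{CS77}, so
(C1) is then Duncan's hypothesis that $\Pic(X)$ be invertible.
Conditions (C2) and (C3) involve only finitely many finite groups.
For cyclic $H$, condition (C2) says that any two generators of $H$ are
conjugate in $J$.
So an injection as in (b) forces all complex characters of $J$ to be
rational-valued.
\end{remark}

The proof uses two lemmas.
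Let $c\colon\Gamma_K\to J$ have image $H$, and let $(c,\alpha)$ be
admissible.
The group $\nu((\bbZ^\Lambda)^U)$ is generated by the traces of the elements
$n_\lambda\deg\lambda\in C^{U_\lambda}$.
As period divides index, $\alpha_U$ factors through $\calC(U)$.
Two admissible pairs $(c,\alpha)$ and $(c,\alpha')$ therefore define an
$H$-relation
\[
\calR_{\alpha,\alpha'}(U)=\{(y,y') : \alpha_U(y)=\alpha'_U(y')\}.
\]
For $U\le J$ and $y\in\calC(U)$, fix a representative $\tilde y\in C^U$,
and define $m_{U,y}\colon J/U\to C$ by $jU\mapsto j\tilde y$.

\begin{lem} \label{lem:balanced}
The following are equivalent.
\begin{enumerate}
\item[(i)] The relation $\calR_{\alpha,\alpha'}$ is balanced.
\item[(ii)] For every transitive $J$-set $\Omega$ and equivariant map
$m\colon\Omega\to C$, some $H$-equivariant permutation of $\Omega$ carries
$m_*\alpha$ to $m_*\alpha'$.
\item[(iii)] The conclusion of \textup{(ii)} holds for the maps $m_{U,y}$.
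\end{enumerate}
\end{lem}

\begin{proof}
We adapt Burnside's method of marks.
Consider pairs $(\Omega,\beta)$, where $\Omega$ is a finite $H$-set and
$\beta\in H^2(K,{}_cP_\Omega)$ is a Brauer class on the corresponding
\'etale algebra.
A morphism of pairs is an $H$-map along which one class pulls back to the
other.
Each pair is a disjoint union of transitive pairs $(H/U,\gamma)$ with
$\gamma\in\Br(K_U)$.

Two pairs are isomorphic if they receive the same number of morphisms from
every transitive pair.
Indeed, choose a transitive piece of least cardinality among the pieces of
both. It maps onto a piece of the other pair, and this map is an
isomorphism by minimality. Now cancel the two pieces and use induction.

The morphisms from $(H/U,\gamma)$ to $(\Omega,m_*\alpha)$ correspond to the
points $\omega\in\Omega^U$ with $\alpha_U(m(\omega))=\gamma$.
The map $\Omega^U\to\calC(U)$ is $N_J(U)$-equivariant, so its fibres have a
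constant size $a_O$ over each $N_J(U)$-orbit $O$.
Hence the number of morphisms is
\[
\sum_O a_O\,N(\alpha,O,\gamma),\qquad\text{where }
N(\alpha,O,\gamma)=\#\{y\in O:\alpha_U(y)=\gamma\}.
\]
Condition (i) says exactly that $N(\alpha,O,\gamma)=N(\alpha',O,\gamma)$ for
all $U\le H$, $O$ and $\gamma$.
So (i) implies (ii), and (ii) clearly implies (iii).
For $m=m_{U,y}$, the only orbit $O\subset\calC(U)$ with $a_O\ne0$ is that
of $y$. So (iii) implies (i).
\end{proof}

The second lemma shows that every relation comes from a pair of forms.

\begin{lem} \label{lem:realize}
Let $F/k$ be a field extension, let $c\colon\Gamma_F\to J$ have image $H$,
and let $\calR$ be an $H$-relation.
There are a regular extension $K/F$ and admissible pairs $(c,\alpha)$,
$(c,\alpha')$ over $K$ with $\calR_{\alpha,\alpha'}=\calR$.
\end{lem}

\begin{proof}
We first treat $\calR=0$. This case also follows from
\cite[Theorem~2.4]{BM13}, but we give the argument.
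Put $\calG={}_cG^\circ\times{}_cG^\circ$.
A generic $\calG$-torsor over $K_1=F(\calV/\calG)$ yields two admissible
classes $\alpha,\alpha'\in H^2(K_1,{}_cS)$. Define
\[
\theta_U\colon\calC(U)\times\calC(U)\to\Br((K_1)_U),\qquad
\theta_U(y,y')=\alpha_U(y)-\alpha'_U(y').
\]
We claim that each $\theta_U$ is injective.

Suppose $y,y'\in C^U$ and $\theta_U(y,y')=0$.
Extend scalars to $F_U$.
Pushing out $\GL_1({}_cA)^2$ along the character $(y,-y')$ of $({}_cS)^2$
gives a central extension
\[
1\to\bbG_m\to\calG'\to\calG\to 1 .
\]
The obstruction to lifting the torsor $\calV\to\calV/\calG$ to $\calG'$ lies
in $H^2(\calV/\calG,\bbG_m)$, and its generic value is $\theta_U(y,y')=0$.
The Brauer group of a smooth variety injects into that of its function
field, so a lift $\calV'$ exists.
Since $\Pic(\calV)=0$, the $\bbG_m$-torsor $\calV'\to\calV$ is trivial, and
there is a $\bbG_m$-equivariant map $s\colon\calV'\to\bbG_m$.
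The function $s(gv)/s(v)$ descends to a unit on $\calG'\times\calV$.
As $\calV$ has complement of codimension at least two in an affine space,
this unit depends only on $g$.
It is therefore a character of $\calG'$ that restricts to the identity on
$\bbG_m$.
So $(y,-y')$ extends to a character of $\GL_1({}_cA)^2$ defined over $F_U$.
This means that $y,y'\in\nu((\bbZ^\Lambda)^U)$, which proves the claim.

Now let $\calR$ be arbitrary.
For each $U\le H$ and $r\in\calR(U)$, choose a Severi--Brauer variety of
positive dimension over $(K_1)_U$ with class $\theta_U(r)$.
Let $\Theta$ be the product of their Weil restrictions to $K_1$, and put
$K=K_1(\Theta)$.
Then $\Pic(\overline{\Theta})=\bigoplus_{U,r}\bbZ[H/U]$.
By Lemma~\ref{lem:kernel}, the kernel of $\Br((K_1)_U)\to\Br(K_U)$ is the
image of the map
\[
e(\Theta)_U\colon\Pic(\overline{\Theta})^U\to\Br((K_1)_U).
\]
This map sends the trivial coset in the summand $(U,r)$ to $\pm\theta_U(r)$,
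since that coset is the pullback of the hyperplane class of the
Severi--Brauer variety.
The trivial cosets generate all the groups $\Pic(\overline{\Theta})^U$ under
sums and Mackey operations, and $\calR$ is stable under these.
So the kernel is exactly $\theta_U(\calR(U))$.
As $\theta_U$ is injective over $K_1$, we get
$\calR_{\alpha,\alpha'}=\calR$ over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Sufficiency.}
Let $m\colon\Omega_X\to C$ be the disjoint union of all the maps $m_{U,y}$,
and let $B_X$ be the algebra given by Proposition~\ref{prop:construct}.
The group $J$ acts faithfully on $\Omega_X$, which contains a free orbit.
The component group of $\Aut(B_X)$ consists of all permutations preserving
each $J$-orbit.

Assume (C1).
Every twist of the torus dual to $Q$ has trivial $H^1$, so
$H^2(K,{}_cS)\to H^2(K,{}_cP_\Omega)$ is injective for the set $\Omega$ in
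(C1). In particular,
\begin{equation} \label{eq:determined}
\alpha_U=\alpha'_U\text{ for all }U\le c(\Gamma_K)
\quad\Longrightarrow\quad \alpha=\alpha' .
\end{equation}
Suppose $[c,\alpha]$ and $[c',\alpha']$ have the same image in
$H^1(K,\Aut_J(B_X))$.
After acting by $J$ we have $c=c'$ and $m_*\alpha=m_*\alpha'$.
Then $\alpha_U=\alpha'_U$ for all $U$, so $\alpha=\alpha'$.
This gives the injection in (a).

Assume also (C2) and (C3), and suppose that the two classes have the same
image in $H^1(K,\Aut(B_X))$. Put $H=c(\Gamma_K)$.
For each $U\le J$, the $\Gamma_K$-sets ${}_c(J/U)$ and ${}_{c'}(J/U)$ are
isomorphic.
Taking $U=1$ gives $\ker c=\ker c'$, so $c'=\psi c$ for an injective
homomorphism $\psi\colon H\to J$.
A subgroup $U\le H$ has a fixed point on $J/U$, so $\psi(U)$ has one too.
Having the same order as $U$, it is conjugate to $U$.
By (C2) we may assume that $c=c'$.
Now condition (iii) of Lemma~\ref{lem:balanced} holds, so
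$\calR_{\alpha,\alpha'}$ is balanced.
By (C3) there is an element $z$ centralizing $H$ with
$\alpha_U=\alpha'_U\circ z$ for all $U\le H$.
By \eqref{eq:determined} we have $(c,\alpha)=z^{-1}(c,\alpha')$.
This gives the injection in (b).

\emph{Necessity of \textup{(C1)}.}
Let $\Phi\colon\calF_X\to H^1(-,\Aut_I(B))$ be injective.
By restricting to extensions of an algebraic closure, we may assume that $k$
is algebraically closed.
Let $\varphi$ and $m$ now be as in Theorem~\ref{thm:natural}.

Take $F$ and a surjection $c\colon\Gamma_F\to J$ as in
Remark~\ref{rem:Tsen}, and take a coflasque resolution
\eqref{eq:coflasque} of $C$.
Suppose $Q$ is not invertible.
Then the $F$-torus dual to ${}_cQ$ has a non-trivial torsor over some
extension $K/F$, by \S\ref{ssec:lattices}.
Its image under the connecting map is a class $\alpha\in H^2(K,{}_cS)$ that
dies in $H^2(K,{}_cP_\Omega)$. This class is non-zero by Hilbert 90.
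Since $Q$ is coflasque, every equivariant map from a finite $J$-set to $C$
lifts to $\bbZ^\Omega$, and therefore kills $\alpha$.
Applied to $\deg\colon\Lambda\to C$, this shows that $(c,\alpha)$ is
admissible.
Applied to $m$, it shows that $\Phi[c,\alpha]=\Phi[c,0]$, a contradiction.

\emph{Necessity of \textup{(C2)} and \textup{(C3)}.}
Now suppose that $\Aut_I(B)=\Aut(B)$.
Let $J$ act on the simple factors of $B$ through $\varphi$.
Any permutation of the factors that preserves the $J$-orbits also preserves
degrees, so it lies in $I$.
Given $H\le J$, take $F$ and a surjection $c\colon\Gamma_F\to H$ as in
Remark~\ref{rem:Tsen}.

Let $\psi$ be as in (C2).
On each $J$-orbit, $U$ and $\psi(U)$ have the same number of fixed points
for all $U\le H$.
By Burnside's theorem, the two actions of $H$ on that orbit are isomorphic.
So $\varphi c$ and $\varphi\psi c$ are conjugate in $I$, and
$\Phi[c,0]=\Phi[\psi c,0]$.
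By injectivity, $c$ and $\psi c$ are conjugate in $J$. This proves (C2).

Let $\calR$ be a balanced $H$-relation.
By Lemma~\ref{lem:realize}, $\calR=\calR_{\alpha,\alpha'}$ over a regular
extension $K/F$, over which $c$ still has image $H$.
Applying Lemma~\ref{lem:balanced} to each $J$-orbit of factors gives
\[
\Phi[c,\alpha]=[\varphi c,m_*\alpha]=[\varphi c,m_*\alpha']
=\Phi[c,\alpha'].
\]
By injectivity, $(c,\alpha)=z^{-1}(c,\alpha')$ for some $z\in J$.
Then $z$ centralizes $H$ and $\alpha_U=\alpha'_U\circ z$ for all $U$, so
$\calR$ contains $z$. This proves (C3).
\end{proof}

\section{Toric Surfaces}
\label{sec:surfaces}

We now evaluate the criterion in dimension two.
Here $J\subset W$ is a finite subgroup of $\GL(M)=\GL_2(\bbZ)$.
There are thirteen such subgroups up to conjugacy (see \cite{Vos67}):
four of order at most $2$, the cyclic groups of orders $3$, $4$ and $6$,
two Klein four-groups, two copies of $S_3$, and the dihedral groups of
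orders $8$ and $12$.
The two $S_3$-lattices are $A_2=\ker(\bbZ^3\to\bbZ)$ and its dual
$\bbZ^3/\bbZ$.

\begin{thm} \label{thm:surfaces}
Let $X$ be a split toric surface without torus factors.
Then \textup{(C1)} holds.
There is an injective natural transformation $\calF_X\to H^1(-,\Aut(B))$
for some separable algebra $B$ if and only if $J$ is none of the following:
\begin{enumerate}
\item a cyclic group of order $3$, $4$ or $6$;
\item the group $S_3$, acting on $M\simeq\bbZ^3/\bbZ$;
\item the dihedral group of order $8$.
\end{enumerate}
\end{thm}

The positive cases follow the pattern of \cite{Blu10} and \cite{Dun16} for
del Pezzo surfaces of degree $6$, which we isolate in a lemma.

\begin{lem} \label{lem:symmetric}
Assume \textup{(C1)}. Let $m\colon\Omega\to C$ be an equivariant map such
that $(\bbZ^\Omega)^U\to\calC(U)$ is surjective for all $U\le J$.
Suppose that $J$ maps isomorphically onto the product of the symmetric
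groups of its orbits in $\Omega$.
Then $\calF_X\to H^1(-,\Aut(B))$ is injective for the algebra $B$ of
Proposition~\ref{prop:construct}.
\end{lem}

\begin{proof}
Here $\Aut(B)=\Aut_J(B)$.
So two classes with the same image have representatives with $c=c'$ and
$m_*\alpha=m_*\alpha'$.
By surjectivity $\alpha_U=\alpha'_U$ for all $U$, and \eqref{eq:determined}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Two-dimensional tori are rational \cite{Vos67}, so there is an exact
sequence $0\to M\to P_1\to P_2\to0$ with $P_1,P_2$ permutation
$J$-lattices (see \cite{CS77}).
Take a coflasque resolution \eqref{eq:coflasque} and put
$E=\bbZ^{\Sigma(1)}\times_C\bbZ^\Omega$.
Then $E\simeq Q\oplus\bbZ^{\Sigma(1)}$ is coflasque, and
$E/M\simeq\bbZ^\Omega$.
The pushout of $E$ and $P_1$ along $M$ is an extension of $P_2$ by $E$, and
also of $\bbZ^\Omega$ by $P_1$.
Both extensions split, so $Q$ is invertible and (C1) holds.

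\emph{The exceptional groups.}
In case (1), inversion on $J$ violates (C2).
In cases (2) and (3) we will use the following observation.
If two rays have the same degree, then the other rays lie on the line where
some non-zero element of $M$ vanishes.
So if some $n_\lambda\ge2$, there are at most four rays.
Then $|\Lambda|\le3$, and $|J|\le2$ because $J$ acts faithfully on $\Lambda$
preserving multiplicities.
Thus, whenever $|J|>2$, all $n_\lambda$ equal $1$ and $\calC(U)=H^1(U,M)$.

In case (2), let $H$ have order $3$.
Then $\calC(H)=H^2(H,\bbZ)\simeq\bbZ/3$, on which a transposition acts by
$-1$.
So the graph of $-1$ is a balanced $H$-relation.
The centralizer of $H$ is $H$, which acts trivially on $\calC(H)$.
Hence (C3) fails.

In case (3), let $H=\{\pm1\}^2$ be the group of diagonal matrices.
As an $H$-lattice, $M$ is a sum of two sign lattices.
So $\calC(H)=(\bbZ/2)^2$, and all restrictions $\calC(H)\to\calC(U)$ are
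surjective.
It follows that the traces $\calC(U)\to\calC(H)$ vanish for $U\ne H$.
The group $J/H$ swaps the two factors of $\calC(H)$.
Let $\calR(H)$ be the graph of this swap, and put
$\calR(U)=\calC(U)\times\calC(U)$ for $U\ne H$.
This is a balanced $H$-relation.
Again $H$ is its own centralizer, so (C3) fails.

\emph{The other groups.}
We apply Lemma~\ref{lem:symmetric}.
In each case, $\Omega$ consists of fixed points mapping onto $\calC(J)$,
together with the orbits listed below.

Suppose $|J|\le2$.
If some $n_\lambda\ge2$, we add $\deg\colon\Lambda\to C$; the set $\Lambda$
has at most one non-trivial orbit, and its degrees generate $\calC(1)$.
Otherwise $\calC(1)=0$, and we add one free orbit.

Suppose $J=\{\pm1\}^2$ is diagonal, or $J=S_3$ and $M=A_2$.
Then all restrictions $\calC(J)\to\calC(U)$ are surjective. In the second
case this is because $H^1(U,A_2)$ is a quotient of $H^0(U,\bbZ)=\bbZ$.
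We add, with $m=0$, two non-isomorphic orbits of size $2$ in the first case
and one orbit of size $3$ in the second.

Suppose $J=\langle-1,s\rangle$, where $s$ swaps the vectors of a basis
$e_1,e_2$.
Both $s$ and $-s$ permute a basis.
So the only proper subgroup with $\calC(U)\ne0$ is $U=\{\pm1\}$, where
$\calC(U)=M/2M$.
We add $J/\{\pm1\}$, mapping to the classes of $e_1$ and $e_2$, and
$J/\langle s\rangle$, mapping to $0$.

Finally, suppose $J=S_3\times\{\pm1\}$ and $M=A_2$.
Let $D=\langle-1,s\rangle$ for a transposition $s$; it acts as in the
previous case.
By Shapiro's lemma $\calC(D)=\bbZ/2$, and its generator restricts to the
non-zero class $e_1+e_2$ in $M/2M$.
The conjugates of this class under $J$ generate $M/2M$.
We add $J/S_3$ and $J/D$, mapping to generators of $\calC(S_3)=\bbZ/3$ and
$\calC(D)$.
Then $(\bbZ^\Omega)^U\to\calC(U)$ is surjective for all $U$ of prime power
order.
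For general $U$, restriction and trace show that the cokernel is killed by
the index of each Sylow subgroup, so it vanishes.
\end{proof}

\begin{example}
Let $X$ be the blow-up of $\bbP^1\times\bbP^1$ at its four torus-fixed
points. It has eight rays, so $J=W$ is dihedral of order $8$.
Duncan's theorem embeds the forms of $X$ into labelled separable algebras.
By Theorem~\ref{thm:surfaces}, no natural map to isomorphism classes of
separable algebras is injective over all extensions of $k$.
\end{example}

\end{document}
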